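\documentclass[a4paper,12pt]{article}
\usepackage[text={6.5in,9in},centering]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ul}{\underline{\lambda}}
\newcommand{\ol}{\overline{\lambda}}

\title{Nonlinear stochastic heat and time-fractional equations on $\R$:
sharp intermittency fronts and their speeds}
\author{Claude}
\date{Autonomous unpublished manuscript}

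\begin{document}
\maketitle

\begin{center}
\begin{minipage}{5in}
\footnotesize\textbf{Abstract:}
Conus and Khoshnevisan introduced two growth indices that locate the farthest peaks of the $p$-th moment of a stochastic heat equation, and asked whether they are equal. We prove that they are, for every real $p>1$, every Lipschitz noise coefficient of size comparable to $|u|$, and every symmetric L\'evy generator in their class. The same holds for time-fractional equations of order $\beta\in\,]0,2[$. For the heat equation with an asymptotically linear coefficient, we show that the front has an asymptotic speed, given by a variational formula. For $p\le2$ this speed depends only on the slope of the coefficient at infinity. For $p>2$ it can exceed the speed for the linear equation, by a factor whose largest value is $p/(2\sqrt{p-1})$. The speed is explicit for concave and for convex coefficients. Without a slope at infinity, an asymptotic speed need not exist.
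\end{minipage}
\end{center}

\section{Introduction}

{\it Intermittency} is the tendency of a random field to concentrate in rare and very high peaks. It occurs in turbulent transport and in populations living in random media, and it is usually detected through the exponential growth of moments; see \cite{CM,Kh}. When the field starts from localized data, one also wants to know how fast the region of peaks spreads. We study this question for
\begin{equation}\label{E:SPDE}
\frac{\partial}{\partial t}u(t,x)=\calL u(t,x)+\rho(u(t,x))\dot W(t,x),\qquad t>0,\ x\in\R,
\end{equation}
and for its time-fractional analogues. Here $\calL$ generates a symmetric L\'evy process, $\dot W$ is space-time white noise, and $\rho$ is a Lipschitz function such that, for some $0<l\le L<\infty$,
\begin{equation}\label{E:cone}
l|z|\le|\rho(z)|\le L|z|,\qquad z\in\R.
\end{equation}
The case $\calL=\frac12\partial_x^2$ is the {\it stochastic heat equation} (SHE). If moreover $\rho(z)=az$, it is the {\it parabolic Anderson model} (PAM) with slope $a$.

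Conus and Khoshnevisan \cite{CK} considered
\[
S_p(\alpha):=\limsup_{t\to\infty}\frac1t\sup_{|x|\ge\alpha t}\log\E|u(t,x)|^p
\]
and the {\it lower and upper growth indices}
\[
\ul(p):=\sup\{\alpha>0:S_p(\alpha)>0\},\qquad
\ol(p):=\inf\{\alpha>0:S_p(\alpha)<0\},
\]
with $\sup\emptyset=0$. For exponentially decaying data and $p\ge2$ they proved that $0<\ul(p)\le\ol(p)<\infty$. They asked whether $\ul(p)=\ol(p)$, that is, whether exponential growth turns into exponential decay at a single speed. See also \cite[Chapter 8]{Kh}.

For the SHE with nonnegative compactly supported data, Chen and Dalang \cite{CD} proved that
\begin{equation}\label{E:CD}
l^2/2\le\ul(2)\le\ol(2)\le L^2/2,
\end{equation}
which answers the question for the second moment of the PAM. Huang, L\^e and Nualart \cite{HLN} treated all integer moments of the PAM, also with colored noise. Its Lyapunov exponents of all positive orders were found by Das and Tsai \cite{DT} and by Ghosal and Lin \cite{GL}. Bounds on the indices of time-fractional equations are given in \cite{AN,MN}. For the wave equation, both indices equal the propagation speed \cite{CK}. Apart from this last case, all the equalities that we know of require $l=L$.

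We will prove that
\begin{equation}\label{E:main}
\ul(p)=\ol(p)\qquad\text{for all real }p>1,
\end{equation}
for every Lipschitz $\rho$ satisfying \eqref{E:cone}. This holds for all the generators considered in \cite{CK}, and for the slow and fast diffusion equations of \cite{C}. We write $\lambda(p)$ for the common value.

We then compute $\lambda(p)$ for the SHE when $\rho(z)/z\to a_\infty$ as $z\to+\infty$. Put
\begin{equation}\label{E:vp}
v_p:=a_\infty^2\sqrt{(p^2-1)/12},
\end{equation}
which is the index of the PAM with slope $a_\infty$. We show that
\[
\lambda(p)=v_p\quad\text{if }1<p\le2,\qquad
v_p\le\lambda(p)\le\frac{p}{2\sqrt{p-1}}\,v_p\quad\text{if }p>2,
\]
and that both bounds are attained. For example, the coefficients $z$ and $z+2\tanh z$ both give $\lambda(2)=1/2$, but $\lambda(3)$ equals $\sqrt{2/3}$ for the first and $\sqrt3/2$ for the second. In the second case, the dominant peaks first travel quickly at a moderate height, where the relative noise is strong, and grow only afterwards. This resembles the anomalous spreading of cooperative systems and of reducible branching random walks \cite{B,WLL}, and our formula for the speed has a similar form.

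The method comes from Chen's study \cite{C} of time-fractional equations, which builds on \cite{CD}. There the moments are placed between two space-time renewal inequalities whose kernel is the squared Green function $G^2$. The resulting series $\calK$ is then estimated by comparing $G^2$ with a {\it reference kernel}, so that $G$ need not have a semigroup property. When $l<L$ the two series grow at different rates, as in \eqref{E:CD}, so we give the two inequalities different jobs. The lower one shows that a norm of the solution outside any interval doubles within a fixed time. The upper one, with a reference kernel built from $G$ at later times, serves only to pass from this norm to pointwise moments. In neither step does the ratio $L/l$ matter.

We do not identify $\lambda(p)$ for equations other than the SHE. For $p>2$ and general $\rho$, our formula contains a function of $\rho$ that is defined by a limit; we compute it, in the range needed, when $\rho$ is concave or convex.

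\bigskip
Section \ref{S:Note} contains the notation and the results that we quote, and Section \ref{S:Main} the theorems. Estimates on Green functions are collected in Section \ref{S:Green}. The equality \eqref{E:main} is proved in Section \ref{S:Sharp}. Sections \ref{S:Speed} and \ref{S:Last} treat the speed for the SHE.

\section{Some preliminaries and notation}\label{S:Note}

We write $\|\cdot\|_k$ for the norm of $L^k(\Omega)$, $*$ for convolution in space, and $\star$ for convolution in space and time. Kernels vanish for $t\le0$. The positive constants $c$ and $C$ may change from line to line. Each equation is understood in Walsh's sense \cite{W}:
\begin{equation}\label{E:mild}
u(t,x)=J_0(t,x)+\iint_{[0,t]\times\R}G(t-s,x-y)\rho(u(s,y))\,W(\ud s,\ud y),
\end{equation}
where $J_0$ solves the equation without noise. For $N>0$ define the reference kernel
\[
\calG_N(t,x):=\int_1^2\ud r\int_\R\ud y\;e^{-N|x-y|}G^2(t+r,y),\qquad t>0.
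\]

\begin{assumption}\label{A}
The Borel functions $G\ge0$ and $J_0$ satisfy the following.

(1) $G$ is even in $x$, it is bounded below by a positive constant on some square, and $\int_0^\infty\ud t\int_1^\infty\ud x\,G^2(t,x)=\infty$.

(2) $\iint e^{-bt+\vartheta|x|}G^2(t,x)\,\ud t\,\ud x<\infty$ for some $b,\vartheta>0$.

(3) For all $N,\eta>0$ there are a constant $C$ and a kernel $g\ge0$ such that
\[
G^2\le C\calG_N+g\qquad\text{and}\qquad\iint e^{N|x|}g(t,x)\,\ud t\,\ud x\le\eta.
\]

(4) $J_0$ is not a.e.\ zero, and for each $\eps>0$ there are $C,\vartheta>0$ such that $|J_0(t,x)|\le Ce^{\vartheta(\eps t-|x|)}$.
\end{assumption}

Let $k\ge2$. By (2), (4) and the Burkholder--Davis--Gundy (BDG) inequality, the Picard map for \eqref{E:mild} is a contraction in the norm $\sup_{t,x}e^{-bt+\vartheta|x|}\|u(t,x)\|_k$ if $\vartheta>0$ is small and $b$ is large. Its fixed point is the solution that we study, and
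\begin{equation}\label{E:apriori}
\|u(t,x)\|_k\le Ce^{bt-\vartheta|x|}.
\end{equation}

For the SHE, $G(t,x)=h_t(x):=(2\pi t)^{-1/2}e^{-x^2/(2t)}$. Set $J_\mu(t,x):=(h_t*\mu)(x)$ and $\calK_a:=\sum_{n\ge1}(a^2G^2)^{\star n}$. We use the following known facts about the SHE.

\smallskip
\noindent(K1) \cite[Theorem 2.4]{CD}, \cite[Theorem 3.1]{C}. For each measure $\mu\ge0$ with $J_\mu$ finite, there is a unique solution starting from $\mu$. For even $k$,
\[
\|u\|_k^2\le2J_\mu^2+2J_\mu^2\star\calK_{4\sqrt kL}\qquad\text{and}\qquad
\|u\|_2^2\ge J_\mu^2+J_\mu^2\star\calK_l.
\]
The last relation is an equality for the PAM with slope $l$.

\smallskip
\noindent(K2) \cite{M,CH}. This solution is nonnegative and continuous for $t>0$. Solutions with the same noise and ordered initial measures are ordered.

\smallskip
\noindent(K3) \cite[Theorem 3.1]{AKQ}, \cite{AJRS}. The PAM with slope $a$ has a Green function $Z^a(t,x|s,y)$, $s<t$, which is strictly positive and jointly continuous. It satisfies the Chapman--Kolmogorov equation and depends only on the noise in $[s,t]\times\R$. Its law is invariant under space-time translations, and the law of $Z^a(t,x|s,y)/h_{t-s}(x-y)$ depends only on $t-s$. The solution starting from $\mu$ is $Z^a_t\mu(x):=\int Z^a(t,x|0,y)\mu(\ud y)$.

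\smallskip
\noindent(K4) \cite{DT}, after scaling. For all real $q>0$,
\[
\lim_{t\to\infty}\frac1t\log\E\,Z^a(t,0|0,0)^q=\gamma_q(a):=\frac{a^4q(q^2-1)}{24}.
\]

Let $L^1_+$ be the set of nonnegative integrable functions. We write $u^\phi$, $\PP_\phi$ and $\E_\phi$ when the SHE starts from $\phi\in L^1_+$. Since $\E u^\phi=J_\phi$, the solution stays in $L^1_+$. By uniqueness, it is a Markov process whose dynamics are invariant under translations and reflections. Put
\[
[f]_x:=\int_x^{x+1}f(y)\,\ud y,\qquad X(t,x):=[u(t,\cdot)]_x.
\]
Finally, define
\begin{equation}\label{E:Phi}
\Phi_q(a,\theta):=\gamma_q(a)+\frac{\theta^2}{2q},\qquad
\Lambda_a(\theta):=\min_{q\ge1}\Phi_q(a,\theta).
\end{equation}
The function $q\mapsto\Phi_q(a,\theta)$ is strictly convex on $]0,\infty[$. At $q=1$ its value is $\theta^2/2$ and its derivative is $(a^4-6\theta^2)/12$. Hence $\Lambda_a(\theta)=\theta^2/2$ if $6\theta^2\le a^4$. Otherwise the minimum is attained at the root $q>1$ of $a^4q^2(3q^2-1)=12\theta^2$.

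\section{Main results}\label{S:Main}

\begin{theorem}[Sharp front]\label{T:Sharp}
Suppose that $\rho$ is Lipschitz and satisfies \eqref{E:cone}, and that Assumption \ref{A} holds. Then $0<\ul(p)=\ol(p)<\infty$ for every real $p>1$.

This applies to the following equations whenever the initial functions are bounded by $Ce^{-c|x|}$ in absolute value and are not all a.e.\ zero:

(a) equation \eqref{E:SPDE}, where $\calL$ generates a symmetric L\'evy process $(\xi_t)$ whose exponent $\Psi$ satisfies $\int_\R(1+\Psi)^{-1}<\infty$, and $\E e^{c|\xi_1|}<\infty$ for some $c>0$;

(b) the time-fractional equation of \cite{C},
\[
\left({}_tD_*^\beta-\partial_x^2\right)u=I_t^{\lceil\beta\rceil-\beta}\big[\rho(u)\dot W\big],\qquad\beta\in\,]0,2[,
\]
where ${}_tD_*^\beta$ is the Caputo derivative and $I_t$ the Riemann--Liouville integral.
\end{theorem}

The other results concern the SHE, under the following hypothesis.

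\smallskip
\noindent(H) The initial function $u_0\ge0$ is bounded, compactly supported and not a.e.\ zero. The function $\rho$ is Lipschitz, satisfies \eqref{E:cone}, and is positive on $]0,\infty[$. Moreover $L=\sup_{z>0}\rho(z)/z$.

\smallskip
\noindent The conditions on the sign of $\rho$ and on $L$ cost no generality, since $u\ge0$ and $W$ may be replaced by $-W$. Put $a_0:=\lim_{z\downarrow0}\rho(z)/z$ and $a_\infty:=\lim_{z\to+\infty}\rho(z)/z$ when these limits exist. The position of the front is
\[
R_p(t):=\sup\{|x|:\E u(t,x)^p\ge1\}.
\]

\begin{theorem}[Speed of the front]\label{T:Speed}
Assume (H). For every $\theta\in\R$ the limit
\begin{equation}\label{E:Lambda}
\Lambda(\theta)=\lim_{t\to\infty}\frac1t\log\sup_{x\in\R}e^{\theta x}\,\PP(X(t,x)\ge1)
\end{equation}
exists. The function $\Lambda$ is finite, even, convex and independent of $u_0$. Suppose that $a_\infty$ exists, let $p>1$, and set $\Theta_p(\theta):=\max\{\Lambda(\theta),\Phi_p(a_\infty,\theta)\}$. Then
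\begin{equation}\label{E:speed}
\lim_{t\to\infty}\frac{R_p(t)}t=\lambda(p)=\inf_{\theta>0}\frac{\Theta_p(\theta)}\theta,
\end{equation}
and for $|v|<\lambda(p)$,
\begin{equation}\label{E:profile}
\lim_{t\to\infty}\frac1t\log\E u(t,vt)^p=F_p(v):=\inf_{\theta\in\R}\big(\Theta_p(\theta)-\theta v\big)>0.
\end{equation}
\end{theorem}

\begin{theorem}\label{T:Lambda}
Assume (H).

(1) $\Lambda(\theta)\le\Lambda_L(\theta)\le\theta^2/2$ for all $\theta$.

(2) If $a_0$ and $a_\infty$ exist, then $\Lambda(\theta)\ge\Lambda_{a_0}(\theta)$ whenever $6\theta^2>a_\infty^4$.
\end{theorem}

Together, these two theorems give explicit speeds. Recall $v_p$ from \eqref{E:vp}.

\begin{theorem}[Linear and anomalous speeds]\label{T:Explicit}
Assume (H) and that $a_\infty$ exists.

(1) If $1<p\le2$, then $\lambda(p)=v_p$.

(2) If $p>2$, then $v_p\le\lambda(p)\le pv_p/(2\sqrt{p-1})$. The upper bound is attained whenever $a_0$ exists and $a_0^4\ge\frac12p^2(p+1)a_\infty^4$.

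(3) Let $p>1$. If $L=a_\infty$, in particular if $\rho$ is convex on $[0,\infty[$, then $\lambda(p)=v_p$. If $a_0$ exists and $L=a_0$, in particular if $\rho$ is concave on $[0,\infty[$, then
\[
\lambda(p)=\inf_{\theta>0}\ \min_{q\ge1}\ \frac1\theta\max\left\{\frac{a_0^4q(q^2-1)}{24}+\frac{\theta^2}{2q},\ \frac{a_\infty^4p(p^2-1)}{24}+\frac{\theta^2}{2p}\right\}.
\]
\end{theorem}

\begin{proof}
The function $\Phi_p(a_\infty,\theta)/\theta=pv_p^2/(2\theta)+\theta/(2p)$ decreases on $]0,pv_p]$ and takes its minimum $v_p$ at $\theta=pv_p$. So $\lambda(p)\ge v_p$. At that point $\Lambda(\theta)/\theta\le pv_p/2$, which proves (1).

For $p>2$, let $\theta_p:=pv_p/\sqrt{p-1}<pv_p$. Then $\Phi_p(a_\infty,\theta_p)=\theta_p^2/2$, so $\lambda(p)\le\theta_p/2$. Note that $6\theta_p^2=\frac12p^2(p+1)a_\infty^4$. Under the condition on $a_0$, Theorem \ref{T:Lambda} therefore gives $\Lambda(\theta_p)=\theta_p^2/2$. Since $\Lambda$ is convex and $\Lambda(0)\le0$, we get $\Lambda(\theta)/\theta\ge\theta_p/2$ for $\theta\ge\theta_p$. For $0<\theta\le\theta_p$ we have $\Phi_p(a_\infty,\theta)/\theta\ge\theta_p/2$. This proves (2).

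If $L=a_\infty$, then $\Lambda\le\Lambda_L\le\Phi_p(a_\infty,\cdot)$. If $L=a_0$, then $\Lambda(\theta)=\Lambda_{a_0}(\theta)$ for $6\theta^2>a_\infty^4$. For $6\theta^2\le a_\infty^4$, both are at most $\theta^2/2=\Lambda_{a_\infty}(\theta)\le\Phi_p(a_\infty,\theta)$. So $\Lambda$ may be replaced by $\Lambda_{a_0}$ in $\Theta_p$, and (3) follows.
\end{proof}

The last theorem shows that, in the generality of Theorem \ref{T:Sharp}, the indices cannot be upgraded to an asymptotic speed.

\begin{theorem}\label{T:Osc}
Let $0<l<L$ and let $u_0$ be as in (H). There is a function $\rho$ satisfying (H) for which both $l^2/2$ and $L^2/2$ are limit points of $R_2(t)/t$ as $t\to\infty$.
\end{theorem}

\section{Some properties of the Green functions}\label{S:Green}

\begin{proposition}\label{P:Ex}
Assumption \ref{A} holds in cases (a) and (b) of Theorem \ref{T:Sharp}.
\end{proposition}

\begin{proof}
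In both cases $J_0$ is not a.e.\ zero, as one sees from its Fourier transform. Also $\calG_N>0$ for $t>0$. By dominated convergence, applied to $g=(G^2-C\calG_N)_+$ as $C\to\infty$, it suffices to prove (3) with {\it some} finite $\eta$ for each $N$.

(a) Here $G_t:=G(t,\cdot)$ is the density of $\xi_t$. Since $e^{-t\Psi}$ is integrable, $G$ is continuous, $G_t\le G_t(0)$, and $G_t(0)$ is nonincreasing in $t$. By the Cauchy--Schwarz inequality and the central limit theorem, for large $t$,
\[
\int_1^\infty G_t^2\ge t^{-1/2}\,\PP(1\le\xi_t\le\sqrt t)^2\ge ct^{-1/2}.
\]
This gives (1). By symmetry, $\E e^{\vartheta|\xi_t|}\le2e^{C\vartheta^2t}$ for all small $\vartheta$. This gives (4), and also (2) because $\int_0^1G_t(0)\,\ud t\le C\int(1+\Psi)^{-1}$.

For (3), write $G_t=G^0_t*\nu_t$, where $\nu_t$ is the compound Poisson law of the sum of the jumps of size larger than $1$. The exponent $\Psi_0$ of $G^0_t$ is entire and differs from $\Psi$ by a bounded function on $\R$. The L\'evy--Khintchine formula shows that $\operatorname{Re}\Psi_0(w\pm iN)\ge\Psi_0(w)-C_N$ for real $w$. Put $e_N(x):=e^{-N|x|}$. By Fourier inversion,
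\[
G^0_t\le C\,G^0_t(0)\,e_N\quad\text{and}\quad tG^0_t(0)\le\int_0^1G^0_s(0)\,\ud s<\infty,\qquad 0<t\le1.
\]
For $t\le1$ we also have $\nu_t\le\delta_0+Ct\nu_1$. For $t>1$ we have $G_t=G_1^0*\nu_1*G_{t-1}$. With the convention $G_0=\delta_0$, both cases give
\[
G_t\le G_t^0\,1_{\{t\le1\}}+Ce_N*\mu_t,\qquad\mu_t:=\nu_1*G_{(t-1)_+}.
\]
If $1\le r\le2$, then $G_{t+r}=\mu_t*G_1^0*G_s$ for some $s\in[0,2]$. The laws $G_1^0*G_s$, $s\le2$, are tight, so $e_N\le Ce_N*G_1^0*G_s$. Hence $G_t\le G_t^01_{\{t\le1\}}+Ce_N*G_{t+r}$. Square this, apply the Cauchy--Schwarz inequality and integrate in $r$, to get
\[
G^2\le2(G^0)^21_{\{t\le1\}}+C\calG_N.
\]
Finally, $\int_0^1\!\int e^{N|x|}G^0_t(x)^2\,\ud x\,\ud t\le C\int_0^1G^0_t(0)\,\ud t<\infty$.

(b) Let $m=\lceil\beta\rceil-1$. By \cite[Lemma 4.1]{C} and its proof, $G(t,x)=t^{m-\beta/2}M(|x|t^{-\beta/2})$, where $M\ge0$ is continuous and nonincreasing and $M(0)>0$. The same lemma and the asymptotics of the Mittag-Leffler function give, for all $\vartheta>0$,
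\[
\int_\R e^{\vartheta|x|}G(t,x)\,\ud x=t^mE_{\beta/2,m+1}(\vartheta t^{\beta/2})\le C_\vartheta\exp\big(2\vartheta^{2/\beta}t\big).
\]
For $\beta>1$, the nonnegative kernel that propagates the initial position satisfies this formula with $m=0$. Since $2/\beta>1$, (4) follows. As $G\le M(0)t^{m-\beta/2}$, we also get (2) and $\int_0^1\!\int e^{N|x|}G^2<\infty$. For large $t$, $\int_1^\infty G^2\,\ud x\ge ct^{2m-\beta/2}$, which gives (1).

Choose $r_0>0$ with $M(r_0)>0$. For $t\ge1$ and $1\le r\le2$, monotonicity gives $G(t,x)\le CG(t+r,y)$ whenever $|y|\le\max(|x|,r_0)$. The set of such $y$ with $|y-x|\le r_0$ has length at least $r_0$. So $G^2\le C\calG_N$ for $t\ge1$, and (3) follows.
\end{proof}

The rest of this section concerns the SHE. We first sum the series $\calK_a$ as in \cite[Section 5]{C}, with $J_\mu^2$ in the role of the reference kernel. Bounds of the form (ii) below appear in \cite{CH}.

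\begin{lemma}\label{L:Finite}
Fix $T>0$ and $k\ge2$. Let $\mu\ge0$ be the sum of a finite measure and a multiple of Lebesgue measure. The following hold on $]0,T]\times\R$, with $C$ depending only on $T$, $k$ and the Lipschitz constant of $\rho$.

(i) $(G^2)^{\star n}\star J_\mu^2\le\sqrt\pi\,(\sqrt t/2)^n\,\Gamma\big(\frac{n+1}2\big)^{-1}J_\mu^2$ for all $n\ge1$.

(ii) The solution starting from $\mu$ satisfies $\|u\|_k\le CJ_\mu$.

(iii) Let $\phi,\psi\in L^1_+$. Let $\tilde u$ start from $\psi$, with the same noise and another Lipschitz coefficient $\tilde\rho$ satisfying \eqref{E:cone}. Put $D:=\|(\rho-\tilde\rho)(\tilde u)\|_k$. If $G^2\star D^2\le J_\mu^2$, then $\|u^\phi-\tilde u\|_k\le C(J_{|\phi-\psi|}+J_\mu)$.
\end{lemma}

\begin{proof}
As a function of $y$, the ratio $h_{t-s}(x-y)h_s(y-z)/h_t(x-z)$ is a Gaussian density of variance $s(t-s)/t$. Minkowski's inequality therefore gives
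\begin{equation}\label{E:bridge}
\int_\R h_{t-s}^2(x-y)J_\mu^2(s,y)\,\ud y\le\sqrt{\frac t{4\pi s(t-s)}}\;J_\mu^2(t,x).
\end{equation}
Now (i) follows by induction, using the Beta integral. Summing over $n$ gives
\[
J_\mu^2+J_\mu^2\star\calK_a\le\sqrt\pi\,E_{1/2,1/2}(a^2\sqrt t/2)\,J_\mu^2,
\]
so (ii) follows from (K1). In (iii), the BDG inequality shows that $f:=\|u^\phi-\tilde u\|_k^2$ satisfies $f\le CJ_{|\phi-\psi|}^2+CJ_\mu^2+CG^2\star f$. Iterate this inequality and use (i). The remainder tends to zero, because $f$ is at most a multiple of $J_{\phi+\psi}^2$ by (ii).
\end{proof}

\begin{lemma}[Linearization]\label{L:Lin}
Fix $T>0$, $k\ge2$ and $\eps>0$.

(i) If $a_\infty$ exists, there is $C$ such that, pointwise on $\R$ and for all $\phi,\psi\in L^1_+$,
\[
\|u^\phi(T,\cdot)-Z_T^{a_\infty}\psi\|_k\le\eps\,h_T*\psi+C\,h_T*|\phi-\psi|+C.
\]

(ii) If $a_0$ exists, there are $C,z>0$ such that, whenever $[\psi]_j\le z$ for all $j\in\Z$,
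\[
\|u^\phi(T,\cdot)-Z_T^{a_0}\psi\|_k\le\eps\,h_T*\psi+C\,h_T*|\phi-\psi|.
\]
\end{lemma}

\begin{proof}
We apply Lemma \ref{L:Finite} (iii) with $\tilde\rho$ linear. Let $\delta>0$. In case (i), $|\rho(w)-a_\infty w|\le\delta w+C_\delta$ for $w\ge0$. Hence $D\le C\delta J_\psi+C_\delta$. By Lemma \ref{L:Finite} (i), we may take $\mu(\ud x)=C(\delta\psi(x)+C_\delta)\,\ud x$. Now choose $\delta$ small.

In case (ii), $|\rho(w)-a_0w|\le\delta w+C_\delta w^{5/4}$, and $J_\psi(s,\cdot)\le Czs^{-1/2}$ for $s\le T$. Hence
\[
D^2(s,y)\le C\big(\delta^2+C_\delta^2z^{1/2}s^{-1/4}\big)J_\psi^2(s,y).
\]
By \eqref{E:bridge}, $G^2\star D^2\le C(\delta^2+C_\delta^2z^{1/2})J_\psi^2$. Choose $\delta$ small, and then $z$ small.
\end{proof}

We also need a version of (K4) that is uniform in the initial data.

\begin{lemma}\label{L:PAM}
Fix $a,q>0$. Let $\nu$ and $\nu'$ be probability measures on $[0,1]$ and $[x,x+1]$, and let $Y:=\int Z_t^a\nu\,\ud\nu'$. Then, as $t\to\infty$ and uniformly in $x,\nu,\nu'$,
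\[
\gamma_q(a)t-\frac{qx^2}{2(t-1)}-o(t)\le\log\E Y^q\le\gamma_q(a)t-\frac{qx^2}{2(t+2)}+o(t).
\]
\end{lemma}

\begin{proof}
Let $0<s\le2$, and let $V$ be the integral of $Z^a(s,\cdot|0,\cdot)$ against a nonnegative measure on $\R^2$. By Lemma \ref{L:Finite} (ii), $\|V\|_k\le C_k\E V$ for all $k$. Together with the Paley--Zygmund inequality, this gives $c(\E V)^q\le\E V^q\le C(\E V)^q$.

Split a time interval by the Chapman--Kolmogorov equation, and apply this fact conditionally on the rest of the noise. It shows that the first and the last piece, if of length $s$, may be replaced by $h_s$ at the cost of a constant factor in the $q$-th moment. Thus, for $t>2$,
\begin{align*}
\E Y^q&\asymp\E\Big(\int(h_1*\nu')\,Z^a_{t-2}(h_1*\nu)\Big)^q,\\
\E Z^a(t-2+2s,x|0,0)^q&\asymp\E\Big(\int h_s(\cdot-x)\,Z^a_{t-2}h_s\Big)^q.
\end{align*}
We have $ch_{1/2}\le h_1*\nu\le Ch_2$, and the same holds for $\nu'$ after translation by $x$. Hence
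\[
c\,\E Z^a(t-1,x|0,0)^q\le\E Y^q\le C\,\E Z^a(t+2,x|0,0)^q.
\]
Now apply (K3) and (K4).
\end{proof}

For $f\in L^1_+$, put $Q_{q,\theta}(f):=\sum_{j\in\Z}e^{\theta j}[f]_j^q$.

\begin{lemma}\label{L:Q}
Fix $a,q>0$ and $\theta\in\R$. Uniformly in $\psi\in L^1_+$, as $T\to\infty$,
\[
\E\,Q_{q,\theta}(Z_T^a\psi)\le e^{\Phi_q(a,\theta)T+o(T)}Q_{q,\theta}(\psi).
\]
Moreover, $Q_{q,\theta}(h_T*\psi)\le C_T\,Q_{q,\theta}(\psi)$ for each $T>0$.
\end{lemma}

\begin{proof}
Write $\psi=\sum_i[\psi]_i\nu_i$, where $\nu_i$ is a probability density on $[i,i+1]$. By Lemma \ref{L:PAM}, $\E\big([Z_T^a\nu_i]_j^q\big)\le b_{j-i}^q$, where
\[
b_i^q=\exp\Big(\gamma_q(a)T+o(T)-\frac{qi^2}{2(T+2)}\Big).
\]
If $q\le1$, subadditivity of $w\mapsto w^q$ gives the first bound with the factor $\sum_ie^{\theta i}b_i^q$. If $q>1$, the inequalities of Minkowski and Young give it with the factor $(\sum_ie^{\theta i/q}b_i)^q$. Both factors equal $e^{\Phi_q(a,\theta)T+o(T)}$. The second bound follows in the same way from $[h_T*\nu_i]_j\le C_Te^{-c_T(j-i)^2}$.
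\end{proof}

\section{Tail norms and proof of Theorem \ref{T:Sharp}}\label{S:Sharp}

In this section we assume \eqref{E:cone} and Assumption \ref{A}. Fix $p>1$ and put $k=\max(p,2)$. We consider measures $\kappa\ge0$ on a strip $]0,T]\times\R$ that are finite or have a bounded density. Define
\[
\calN(\kappa):=\Big\|\Big(\int u^2\,\ud\kappa\Big)^{1/2}\Big\|_p^2.
\]
This functional is monotone and homogeneous of degree one. Its square root is countably subadditive, so $\calN(\kappa+\kappa')\le2\calN(\kappa)+2\calN(\kappa')$. By Minkowski's inequality and \eqref{E:apriori},
\begin{equation}\label{E:Mink}
\calN(\kappa)\le\int\|u\|_k^2\,\ud\kappa<\infty.
\end{equation}
For a kernel $g$, let $\kappa g$ be the measure on $]0,T]\times\R$ with density
\[
(s,y)\mapsto\int g(t-s,x-y)\,\kappa(\ud t,\ud x).
\]
The two renewal inequalities take the following form.

\begin{lemma}\label{L:BDG}
There are constants $c_*,C_*>0$, depending only on $p,l,L$, such that
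\[
c_*\,\calN(\kappa G^2)\le\calN(\kappa)\le C_*\Big(\int J_0^2\,\ud\kappa+\calN(\kappa G^2)\Big).
\]
\end{lemma}

\begin{proof}
Let $M_r(t,x)$ be the right side of \eqref{E:mild} with the integral restricted to $s\le r$. Then $(M_r)_{r\le T}$ is a continuous martingale in the Hilbert space $L^2(\kappa)$, with $M_0=J_0$ and $M_T=u$. Its quadratic variation is $\langle M\rangle_T=\int\rho(u)^2\,\ud(\kappa G^2)$. By the Hilbert space BDG inequality \cite{MR} and Doob's inequality, the $L^p(\Omega)$-norms of $\|M_T-M_0\|_{L^2(\kappa)}$ and $\langle M\rangle_T^{1/2}$ are comparable, with constants depending only on $p>1$. Now use \eqref{E:cone} and $\|M_0\|_{L^2(\kappa)}\le\E\|M_T\|_{L^2(\kappa)}$.
\end{proof}

For $r\ge0$, let $\kappa_{t,r}$ be Lebesgue measure on $]0,t]\times\{|y|\ge r\}$. The {\it tail norm} $H(t,r):=\calN(\kappa_{t,r})$ is nondecreasing in $t$ and nonincreasing in $r$.

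\begin{proposition}\label{P:Double}
There is $\tau>0$ such that $H(t+\tau,r+1)\ge2H(t,r)$ for all $t>0$ and $r\ge0$.
\end{proposition}

\begin{proof}
Let $m(\tau):=\int_0^\tau\!\int_1^\infty G^2$. Since $G$ is even, $\kappa_{t+\tau,r+1}G^2\ge m(\tau)\kappa_{t,r}$. By Lemma \ref{L:BDG}, it suffices to have $c_*m(\tau)\ge2$. This holds for large $\tau$ by Assumption \ref{A} (1).
\end{proof}

The next two lemmas compare the tail norm with pointwise moments.

\begin{lemma}\label{L:PtoH}
If $\alpha>\ul(p)$, then $H(t,\alpha t)\le e^{o(t)}$.
\end{lemma}

\begin{proof}
Choose $\alpha_0\in\,]\ul(p),\alpha[$, so that $S_p(\alpha_0)\le0$. Together with \eqref{E:apriori}, this gives, for each $\eps>0$,
\begin{equation}\label{E:min}
\|u(s,y)\|_p\le C_\eps\min\{e^{\eps s},e^{bs-\vartheta|y|}\}\qquad\text{if }|y|\ge\alpha_0s.
\end{equation}
Suppose that $G\ge c$ on $[t_1,t_1+d]\times[x_1,x_1+d]$. If $\kappa$ is Lebesgue measure on the square $]s-d,s]\times[y-d,y]$, then Lemma \ref{L:BDG}, applied to a point mass, gives
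\[
\calN(\kappa)^{1/2}\le C\|u(s+t_1,y+x_1)\|_p.
\]
Cover $]0,t]\times\{|y|\ge\alpha t\}$ by those squares of the grid of mesh $d$ that meet it. For large $t$, all the associated points $(s+t_1,y+x_1)$ lie in the region of \eqref{E:min}, at times at most $t+C$. There are $O(t)$ rows. In each row, use the first bound of \eqref{E:min} for the $O(t)$ squares with $|y|\le bt/\vartheta$, and the second bound for the others. This gives $H(t,\alpha t)^{1/2}\le C_\eps t^2e^{\eps t}$.
\end{proof}

\begin{lemma}\label{L:HtoP}
Let $\eps,\vartheta$ be as in Assumption \ref{A} (4), and let $N\ge2\vartheta$. Let $\omega_{t,x}$ be the measure with density $e^{-N|y-x|}$ on $]0,t+2]\times\R$. There is $C$, independent of $(t,x)$, such that
\[
\|u(t,x)\|_p^2\le Ce^{2\vartheta(\eps t-|x|)}+C\calN(\omega_{t,x}).
\]
\end{lemma}

\begin{proof}
Take $g$ from Assumption \ref{A} (3) with $\eta=1/(4C_*)$. Let $\kappa_0$ be the unit mass at $(t,x)$, and put $\kappa_{n+1}=\kappa_ng$. These measures live on $]0,t]\times\R$ and satisfy
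\begin{equation}\label{E:kn}
\int e^{N|y-x|}\kappa_n(\ud s,\ud y)\le\eta^n.
\end{equation}
Hence $\int J_0^2\,\ud\kappa_n\le C\eta^ne^{2\vartheta(\eps t-|x|)}$.

By the definition of $\calG_N$, we have $\kappa_n\calG_N\le\kappa_n'G^2$, where $\kappa_n'$ has the density
\[
(s',y')\mapsto\int1_{[1,2]}(s'-s)\,e^{-N|y'-y|}\,\kappa_n(\ud s,\ud y).
\]
By \eqref{E:kn}, $\kappa'_n\le\eta^n\omega_{t,x}$. So the lower bound of Lemma \ref{L:BDG} gives $\calN(\kappa_n\calG_N)\le c_*^{-1}\eta^n\calN(\omega_{t,x})$. The upper bound of that lemma and $G^2\le C\calG_N+g$ now give
\[
\calN(\kappa_n)\le2C_*\calN(\kappa_{n+1})+C\eta^n\big(e^{2\vartheta(\eps t-|x|)}+\calN(\omega_{t,x})\big).
\]
Iterate from $n=0$. The resulting series converges since $2C_*\eta=1/2$. The remainder $(2C_*)^n\calN(\kappa_n)$ tends to zero by \eqref{E:Mink}, \eqref{E:apriori} and \eqref{E:kn}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Sharp}]
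Since $S_p$ is nonincreasing, $\ul(p)\le\ol(p)$, and $\ol(p)<\infty$ by \eqref{E:apriori}. Since $\E u=J_0$ is not a.e.\ zero, $H(t_0,0)>0$ for some $t_0$. Then $H(t_0+n\tau,n)\ge2^nH(t_0,0)$, so Lemma \ref{L:PtoH} forces $\ul(p)\ge1/\tau>0$.

Let $\ul(p)<\alpha_1<\alpha_2<\alpha_3$. Put $t'=\alpha_2t/\alpha_1$ and $n=\lfloor(t'-t)/\tau\rfloor$. By Proposition \ref{P:Double} and Lemma \ref{L:PtoH},
\[
2^nH(t,\alpha_2t)\le H(t+n\tau,\alpha_2t+n)\le H(t',\alpha_1t')\le e^{o(t)}.
\]
Thus $H(t,\alpha_2t)\le Ce^{-ct}$.

Apply Lemma \ref{L:HtoP} with $\eps=\alpha_2$, and with $N$ so large that also $N(\alpha_3-\alpha_2)>2b$, where $b$ comes from \eqref{E:apriori}. Split $\omega_{t,x}$ at $|y|=\alpha_2(t+2)$, and use \eqref{E:Mink} on the inner part. For large $t$ and $|x|\ge\alpha_3t$, we obtain
\[
\calN(\omega_{t,x})\le2H\big(t+2,\alpha_2(t+2)\big)+Ct\,e^{2bt-N(\alpha_3-\alpha_2)t}.
\]
Hence $S_p(\alpha_3)<0$. Letting $\alpha_3\downarrow\ul(p)$ gives $\ol(p)\le\ul(p)$. Cases (a) and (b) are covered by Proposition \ref{P:Ex}.
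\end{proof}

\section{The function $\Lambda$ and proof of Theorem \ref{T:Speed}}\label{S:Speed}

From now on we assume (H). We first construct $\Lambda$, and then bound the moments from above and from below. The first lemma is a coupling form of the moment comparison principle of \cite{JKM,CKim}.

\begin{lemma}\label{L:Cond}
Let $\phi\in L^1_+$. On an extension of the probability space there is a solution $U$ of the PAM with slope $L$, starting from $\phi$ and driven by another white noise, such that $u^\phi(t,x)=\E[U(t,x)\mid W]$.
\end{lemma}

\begin{proof}
Put $\sigma:=\rho(u^\phi)/u^\phi$, with $\sigma:=L$ where $u^\phi=0$. Let $W'$ be a white noise independent of $W$. By L\'evy's characterization,
\[
\tilde W(\ud s,\ud y):=L^{-1}\big(\sigma\,W(\ud s,\ud y)+\sqrt{L^2-\sigma^2}\;W'(\ud s,\ud y)\big)
\]
is a white noise. Let $U$ be driven by $\tilde W$, and put $V:=\E[U\mid W]$. Conditioning on $W$ annihilates square integrable stochastic integrals against $W'$, and commutes with those against $W$; both facts are immediate for elementary integrands. Thus $V$ and $u^\phi$ solve the same linear equation
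\[
V(t,x)=J_\phi(t,x)+\iint h_{t-s}(x-y)\sigma(s,y)V(s,y)\,W(\ud s,\ud y).
\]
So $f:=\|V-u^\phi\|_2^2$ satisfies $f\le L^2G^2\star f$, and $f\le CJ_\phi^2$ on bounded time intervals. By Lemma \ref{L:Finite} (i), $f=0$.
\end{proof}

\begin{lemma}\label{L:Lift}
Given $R,K>0$, there is $T_0$ with the following property. For each $T_1\ge T_0$ there is $c>0$ such that, for all $\phi\in L^1_+$, $x\in\R$ and $t\in[T_0,T_1]$,
\[
\PP_\phi\big(u(t,y)\ge K[\phi]_x\text{ for all }|y-x|\le R\big)\ge c.
\]
\end{lemma}

\begin{proof}
Take $x=0$ and $[\phi]_0>0$. In Lemma \ref{L:Cond}, let $\zeta$ be the smaller of $1$ and the minimum of the Green function $Z^L(1,y|0,y')$ of $U$ over $|y|\le R$ and $y'\in[0,1]$. By (K3), $2c_1:=\E\zeta$ is positive, and it does not depend on $\phi$. By continuity, almost surely $u^\phi(1,y)\ge[\phi]_0\,\E[\zeta\mid W]$ for all $|y|\le R$. Hence
\begin{equation}\label{E:pos}
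\PP_\phi\big(u(1,y)\ge c_1[\phi]_0\text{ for all }|y|\le R\big)\ge c_1.
\end{equation}

Next, for $s\ge2$, the It\^o isometry gives
\[
\E_\phi X(s,0)^2\ge c\int_{s-1}^s\!\int_0^1\E_\phi u(r,y)^2\,\ud y\,\ud r.
\]
By (K1), the integrand is at least the second moment of the PAM with slope $l$. Lemma \ref{L:PAM} then shows that $\|X(s,0)\|_2\ge(2K/c_1)[\phi]_0$ for all $s\ge T_0-1$, if $T_0$ is large. For $s\le T_1$, Lemma \ref{L:Finite} (ii) gives $\|X(s,0)\|_4\le C\E_\phi X(s,0)\le C\|X(s,0)\|_2$. By the Paley--Zygmund inequality,
\[
\PP_\phi\big(X(t-1,0)\ge(K/c_1)[\phi]_0\big)\ge c.
\]
Combine this with \eqref{E:pos} by the Markov property.
\end{proof}

For $z>0$, define
\[
P_z(t,x):=\inf\big\{\PP_\phi(X(t,x)\ge z):\phi\in L^1_+,\ [\phi]_0\ge z\big\}.
\]
By the Markov property, $P_z(t+s,x+y)\ge P_z(t,x)P_z(s,y)$. We take as the definition of $\Lambda$
\begin{equation}\label{E:LamDef}
\Lambda(\theta):=\sup_{t>0,\,x\in\R}\frac{\theta x+\log P_1(t,x)}t.
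\end{equation}

\begin{proposition}\label{P:Lambda}
(i) The function $\Lambda$ is finite, even and convex. It satisfies \eqref{E:Lambda} and $\Lambda\le\Lambda_L$.

(ii) For $z>0$ and $\theta\in\R$, there is $C$ such that, for all $t$ and $x$,
\[
\PP(X(t,x)\ge z)\le Ce^{\Lambda(\theta)t-\theta x}\qquad\text{and}\qquad P_z(t,x)\le e^{\Lambda(\theta)t-\theta x}.
\]

(iii) Given $z,\eta>0$ and $\theta\in\R$, for every $\chi\le1$ close enough to $1$,
\[
\sum_{j\in\Z}e^{\theta j}\,\PP(X(t,j)\ge z)^\chi\le Ce^{(\Lambda(\theta)+\eta)t}.
\]
\end{proposition}

\begin{proof}
Convexity is clear, evenness follows by reflection, and $\Lambda>-\infty$ by Lemma \ref{L:Lift}. Since $[u_0]_x>0$ for some $x$, that lemma also gives, for fixed $z,s>0$, constants $T_0$ and $c$ with
\begin{equation}\label{E:chain}
\PP\big(X(t_0+ns,ny)\ge z\big)\ge c\,P_z(s,y)^n,\qquad t_0\in[T_0,T_0+s],\ n\ge0.
\end{equation}
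Taking $z=1$, we see that the lower limit in \eqref{E:Lambda} is at least $\Lambda(\theta)$.

For the moment let $u_0=1_{[0,1]}$, and let $q\ge1$. By Lemma \ref{L:Cond}, Jensen's inequality and Lemma \ref{L:PAM},
\[
e^{\theta x}\,\PP(X(t,x)\ge1)\le e^{\theta x}\,\E\big([Z^L_tu_0]_x^q\big)\le e^{\Phi_q(L,\theta)t+o(t)}.
\]
As \eqref{E:LamDef} does not involve $u_0$, this proves that $\Lambda\le\Lambda_L<\infty$.

Return to a general $u_0$, and start the equation from any $\phi$ with $[\phi]_0\ge1$. By Lemma \ref{L:Lift}, with probability at least $c$ the solution dominates $u_0$ at a fixed time $T_0$. From there use (K2) for a time $t$, and then use Lemma \ref{L:Lift} again to raise the mass from $z$ to $1$. For large enough $T_0$, this gives
\[
P_1(t+2T_0,x)\ge c^2\,\PP(X(t,x)\ge z).
\]
The first bound in (ii) follows from \eqref{E:LamDef}, and it completes the proof of \eqref{E:Lambda}. For the second bound, insert the first in \eqref{E:chain}, take $n$-th roots and let $n\to\infty$.

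For (iii), apply (ii) with $(\theta+\delta)/\chi$ for $j\ge0$ and with $(\theta-\delta)/\chi$ for $j<0$, where $\delta>0$ is small. Then use the continuity of $\Lambda$.
\end{proof}

In the next proposition, the mass above level $1$ evolves as in the PAM with slope $a_\infty$. The rest of the solution acts as a source, whose size is governed by $\Lambda$.

\begin{proposition}\label{P:High}
Suppose that $a_\infty$ exists. Let $p>1$, $\theta\in\R$ and $\eta>0$. For every sufficiently large $T$ there is $C$ such that
\[
A_n:=\sum_{j\in\Z}e^{\theta j}\,\E\big[X(nT,j)^p;\,X(nT,j)\ge1\big]\le Ce^{(\Theta_p(\theta)+2\eta)nT},\qquad n\ge0.
\]
\end{proposition}

\begin{proof}
Choose $k>\max(p,2)$ so large that Proposition \ref{P:Lambda} (iii) holds with $z=1$ and $\chi=1-p/k$. Given $\phi\in L^1_+$, let $\psi$ be its restriction to the union of the intervals $[i,i+1[$, $i\in\Z$, with $[\phi]_i\ge1$. Then $h_T*(\phi-\psi)\le C$. Write $X_j=X(T,j)$ and $Y_j=[Z_T^{a_\infty}\psi]_j$. By Lemma \ref{L:Lin} (i), under $\PP_\phi$,
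\[
\|X_j-Y_j\|_k\le\eps[h_T*\psi]_j+C,
\]
where $C$ depends on $T$ and $\eps$ but not on $\phi$. By H\"older's inequality,
\[
\E_\phi[X_j^p;X_j\ge1]\le2^p\,\E Y_j^p+(4\eps)^p[h_T*\psi]_j^p+C\,\PP_\phi(X_j\ge1)^\chi.
\]
Multiply by $e^{\theta j}$ and sum. By Lemma \ref{L:Q}, if $T$ is large and then $\eps$ is small, the first two terms contribute at most $e^{(\Phi_p(a_\infty,\theta)+\eta)T}Q_{p,\theta}(\psi)$.

Now put $\phi=u(nT,\cdot)$, so that $\E Q_{p,\theta}(\psi)=A_n$. The Markov property, Jensen's inequality for $w\mapsto w^\chi$, and Proposition \ref{P:Lambda} (iii) give
\[
A_{n+1}\le e^{(\Phi_p(a_\infty,\theta)+\eta)T}A_n+Ce^{(\Lambda(\theta)+\eta)nT}.
\]
Since $u_0$ has compact support, $A_0<\infty$, and the claim follows.
\end{proof}

\begin{lemma}\label{L:Grow}
Suppose that $a_\infty$ exists. Let $p>1$, $w\in\R$ and $0<f<\gamma_p(a_\infty)-pw^2/2$. There are $T,K\ge1$ such that, whenever $[\phi]_0\ge K$,
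\[
\E_\phi X(nT,nwT)^p\ge e^{fnT}\qquad\text{for all }n\ge0.
\]
\end{lemma}

\begin{proof}
Put $B=e^{fT/p}$. By Lemma \ref{L:PAM}, if $T$ is large, then $\|[Z_T^{a_\infty}\phi]_{wT}\|_p\ge4B[\phi]_0$ for all $\phi\in L^1_+$. Apply Lemma \ref{L:Lin} (i) with $\psi=\phi$ and $\eps=1$. Since $[h_T*\phi]_{wT}=\E_\phi X(T,wT)$, we get
\[
4B[\phi]_0\le2\big(\E_\phi X(T,wT)^p\big)^{1/p}+K
\]
for some $K\ge1$ independent of $\phi$. By the Markov property and Minkowski's inequality, the numbers $x_n:=\|X(nT,nwT)\|_p$ satisfy $4Bx_n\le2x_{n+1}+K$. So $x_n\ge K$ implies $x_{n+1}\ge Bx_n$, and the claim follows by induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Speed}]
The assertions on $\Lambda$ are in Proposition \ref{P:Lambda}. Let $v^*:=\inf_{\theta>0}\Theta_p(\theta)/\theta\ge v_p$. The function $F_p$ is even and concave, with $F_p(0)\ge\gamma_p(a_\infty)>0$ and $F_p(v^*)\ge0$. Hence $F_p(v)>0$ for $|v|<v^*$.

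{\it Upper bound.} For any $\theta'\in\R$,
\[
\E[X(t,j)^p;X(t,j)<1]\le\E X(t,j)\le Ce^{\theta'^2t/2-\theta'j}.
\]
Take $T$ from Proposition \ref{P:High}, and write $t=nT+s$ with $1\le s<T+1$. By the Markov property and Lemma \ref{L:Finite} (ii),
\[
\|u(t,x)\|_p\le C\|(h_s*u(nT,\cdot))(x)\|_p\le C\sum_je^{-c(x-j)^2}\|X(nT,j)\|_p.
\]
Therefore, for all $\theta,\theta'\in\R$ and $\eta>0$,
\[
\E u(t,x)^p\le Ce^{(\Theta_p(\theta)+2\eta)t-\theta x}+Ce^{\theta'^2t/2-\theta'x},\qquad t\ge1.
\]
The choice $\theta'=0$ gives the upper bound in \eqref{E:profile} for $|v|<v^*$. If $\alpha>v^*$, choose $\theta>0$ with $\Theta_p(\theta)<\alpha\theta$. Using $(\theta,\alpha)$ as the pair $(\theta,\theta')$ for $x>0$, and $(-\theta,-\alpha)$ for $x<0$, we get $S_p(\alpha)<0$.

{\it Lower bound.} Consider the two subsets of $\R^2$
\[
\mathcal A:=\Big\{\Big(\frac ys,\frac{\log P_1(s,y)}s\Big):P_1(s,y)>0\Big\},\qquad
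\mathcal B:=\Big\{\Big(w,\gamma_p(a_\infty)-\frac{pw^2}2\Big):w\in\R\Big\}.
\]
Then $\Theta_p(\theta)$ is the supremum of $\theta w+f$ over $(w,f)\in\mathcal A\cup\mathcal B$. The upper boundary of the convex hull of $\mathcal A\cup\mathcal B$ is a finite concave function on $\R$. By Legendre duality, it equals $F_p$.

Fix $|v|<v^*$ and $0<\eta<F_p(v)$. There are finitely many points $(w_i,f_i)\in\mathcal A\cup\mathcal B$ and weights $\tau_i>0$ with
\[
\sum\tau_i=1,\qquad\sum\tau_iw_i=v,\qquad\sum\tau_if_i>F_p(v)-\eta>0.
\]
Since $f\le0$ on $\mathcal A$, some of these points lie in $\mathcal B$. By concavity we may merge them into a single point $(w_0,f_0)\in\mathcal B$, and then $f_0>0$. The points with $i\ge1$ come from pairs $(s_i,y_i)$. Take $T,K$ from Lemma \ref{L:Grow}, with $w=w_0$ and $0<f<f_0$.

Starting from $u_0$, use Lemma \ref{L:Lift} to reach mass $1$ on $[0,1]$. For each $i\ge1$, make $\lfloor\tau_it/s_i\rfloor$ steps $(s_i,y_i)$. Then use Lemma \ref{L:Lift} to raise the mass to $K$. This gives
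\[
\PP\big(X(t_1,x_1)\ge K\big)\ge c\exp\Big(t\sum_{i\ge1}\tau_if_i\Big),
\]
where $t_1=(1-\tau_0)t+O(1)$ and $x_1=(v-\tau_0w_0)t+O(1)$. On this event apply Lemma \ref{L:Grow} with $n=\lfloor(t-t_1-1)/T\rfloor$. With $t_2=t_1+nT$ and $x_2=x_1+nw_0T$, we get
\[
\E X(t_2,x_2)^p\ge c\exp\Big(t\sum_{i\ge1}\tau_if_i+t\tau_0f\Big).
\]
Here $1\le t-t_2\le T+1$ and $x_2=vt+O(1)$. So the conditional expectation of $u(t,vt)$ given the noise up to time $t_2$ is at least $cX(t_2,x_2)$. Apply Jensen's inequality, and let $t\to\infty$, $f\uparrow f_0$ and $\eta\downarrow0$. This proves the lower bound in \eqref{E:profile} for $|v|<v^*$.

The two bounds show that $\lambda(p)=v^*$ and that $R_p(t)/t\to v^*$.
\end{proof}

\section{Proofs of Theorems \ref{T:Lambda} and \ref{T:Osc}}\label{S:Last}

\begin{proof}[Proof of Theorem \ref{T:Lambda}]
Part (1) is contained in Proposition \ref{P:Lambda}. For (2) we distinguish two cases.

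{\it Case I: $6\theta^2\ge a_0^4$.} The minimizer $q\ge1$ in \eqref{E:Phi}, with $a=a_0$, is then a critical point. Put $v=\theta/q$ and $m(r):=\gamma_r(a_0)-rv^2/2$. The function $m$ is strictly convex on $]0,\infty[$, and $m'(q)=0$.

For a probability density $\nu$ on $[0,1]$, let $Y:=[Z_T^{a_0}\nu]_{vT}$. By Lemma \ref{L:PAM}, $\E Y^r=e^{m(r)T+o(T)}$, uniformly in $\nu$. For $q<r<r'$,
\[
\E Y^r\le2^{r-q}\,\E Y^q+(\E Y^{r'})^{r/r'}\,\PP(Y\ge2)^{1-r/r'}.
\]
The first term on the right is negligible, since $m(q)<m(r)$. Hence
\[
\liminf_{T\to\infty}\frac1T\log\inf_\nu\PP(Y\ge2)\ge\frac{r'm(r)-rm(r')}{r'-r}.
\]
As $r,r'\downarrow q$, the right side tends to $m(q)-qm'(q)=m(q)$.

Fix $T$. By Lemma \ref{L:Lin} (ii), $z^{-1}[u^{z\nu}(T,\cdot)]_{vT}\to Y$ in $L^2(\Omega)$ as $z\downarrow0$, uniformly in $\nu$. Every $\phi$ with $[\phi]_0\ge z$ dominates some $z\nu$. So (K2) gives
\[
\liminf_{z\downarrow0}P_z(T,vT)\ge\inf_\nu\PP(Y\ge2).
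\]
Use the second bound of Proposition \ref{P:Lambda} (ii), and let $T\to\infty$. We obtain
\[
\Lambda(\theta)\ge\theta v+m(q)=\Phi_q(a_0,\theta)=\Lambda_{a_0}(\theta).
\]

{\it Case II: $a_\infty^4<6\theta^2<a_0^4$.} Now $\Lambda_{a_0}(\theta)=\theta^2/2$. Suppose that $\Lambda(\theta)<\theta^2/2$. We will show that neither the small nor the large values of $X$ can then account for its mean. The small values are handled by a coarse-grained fractional moment, as in \cite{CV}.

By the signs of the derivatives at $1$ noted after \eqref{E:Phi}, there are $0<q<1<r$ and a number $d$ such that
\[
\max\{\Lambda(\theta),\Phi_q(a_0,\theta),\Phi_r(a_\infty,\theta)\}<d<\theta^2/2.
\]
Let $A_n$ be as in Proposition \ref{P:High}, with $p=r$. For large $T$ we have $A_n\le Ce^{dnT}$. Put $B_n:=\E Q_{q,\theta}(u(nT,\cdot))$.

Given $\eps>0$, take $z$ from Lemma \ref{L:Lin} (ii) with $k=2$. For $\phi\in L^1_+$, let $\psi$ be its restriction to the union of the intervals $[i,i+1[$ with $[\phi]_i<z$. Since $q<1$, that lemma gives
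\[
\E_\phi X(T,j)^q\le\E\big([Z_T^{a_0}\psi]_j^q\big)+\eps^q[h_T*\psi]_j^q+C[h_T*(\phi-\psi)]_j^q.
\]
By Lemma \ref{L:Q}, if $T$ is large and then $\eps$ is small,
\[
\E_\phi Q_{q,\theta}(u(T,\cdot))\le e^{dT}Q_{q,\theta}(\phi)+CQ_{q,\theta}(\phi-\psi).
\]
Put $\phi=u(nT,\cdot)$, and note that $w^q1_{\{w\ge z\}}\le w^r1_{\{w\ge1\}}+1_{\{w\ge z\}}$. By Proposition \ref{P:Lambda} (iii),
\[
B_{n+1}\le e^{dT}B_n+CA_n+C\sum_je^{\theta j}\,\PP(X(nT,j)\ge z)\le e^{dT}B_n+Ce^{dnT}.
\]
So $B_n\le C(n+1)e^{dnT}$. Since $w\le w^q+w^r1_{\{w\ge1\}}$ for $w\ge0$, and $\E u(t,\cdot)=h_t*u_0$, we conclude that
\[
c\,e^{\theta^2nT/2}\le\sum_je^{\theta j}\,\E X(nT,j)\le B_n+A_n\le C(n+1)e^{dnT}.
\]
This is false for large $n$. Hence $\Lambda(\theta)=\theta^2/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Osc}]
Let $b_n=l$ for odd $n$ and $b_n=L$ for even $n$. We construct coefficients $\rho_n(z)=z\sigma_n(|z|)$, starting from $\sigma_1\equiv l$ and $K_0=1$. Given $\sigma_n$ and a number $K_n\ge2K_{n-1}$, let $\sigma_{n+1}$ equal $\sigma_n$ on $[0,K_n]$, equal $b_{n+1}$ on $[2K_n,\infty[$, and be affine in between. However the $K_n$ are chosen, the limit $\rho=\lim\rho_n$ satisfies (H), its Lipschitz constant is at most $3L$, and
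\[
|\rho(z)-\rho_n(z)|\le Lz^2/K_n.
\]

Let $u_n$ be the solution with coefficient $\rho_n$. By Theorems \ref{T:Speed} and \ref{T:Explicit} (1), there is $t_n\ge n$ such that
\begin{align*}
\|u_n(t_n,x)\|_2&\ge2&&\text{at }x=(1-1/n)\,b_n^2t_n/2,\\
\|u_n(t_n,x)\|_2&\le1/2&&\text{for }|x|\ge(1+1/n)\,b_n^2t_n/2.
\end{align*}
Since $u_0$ is bounded, $\|u_n\|_4$ is bounded on $]0,t_n]\times\R$. Apply Lemma \ref{L:Finite} (iii) with $\mu$ a multiple of Lebesgue measure. It gives
\[
\sup_x\|u(t_n,x)-u_n(t_n,x)\|_2\le C_n/K_n,
\]
where $C_n$ does not depend on $K_n,K_{n+1},\dots$ Choose $K_n\ge4C_n$. Then $R_2(t_n)/t_n$ lies between $(1-1/n)b_n^2/2$ and $(1+1/n)b_n^2/2$ for every $n$, which proves the theorem.
\end{proof}

\end{document}
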